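# Wave breaking for the hyperelastic rod equation: the range of the local criterion on the circle and a dichotomy on the line

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the rod equation
$$u_t+\gamma uu_x=-\partial_x\Lambda\Big(\frac{3-\gamma}{2}u^2+\frac\gamma2u_x^2\Big),\qquad \Lambda=(1-\partial_x^2)^{-1}=p\,*,\tag{1}$$
on $\mathbb S=\mathbb R/\mathbb Z$ and on $\mathbb R$. On the circle $p(x)=\cosh(x-\frac12)/(2\sinh\frac12)$ for $0\le x\le1$. On the line $p(x)=\frac12e^{-|x|}$.

Throughout, $u_0\in H^s$ with $s>3/2$. There is then a unique maximal solution $u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$, and it conserves $\int(u^2+u_x^2)$; see [CS, BC]. We call it global if $T^*=\infty$.

### Best previously known results

**The circle.** For $\gamma\ne0$ put $\alpha=3/\gamma-1$. Brandolese and Cortez [BC] define
$$I(\alpha,\beta)=\inf\Big\{\int_0^1(p+\beta p')(\alpha u^2+u_x^2):\ u\in H^1(0,1),\ u(0)=u(1)=1\Big\}$$
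and $\beta_\gamma=\inf\{\beta\ge0:\beta^2+I(\alpha,\beta)\ge\alpha\}$. Either $\beta_\gamma\le\coth\frac12$ or $\beta_\gamma=\infty$. Their main theorem says that if $\beta_\gamma<\infty$, then the condition
$$\operatorname{sgn}(\gamma)\,u_0'(x_0)<-B\,|u_0(x_0)|\quad\text{for some }x_0,\tag{$L_B$}$$
with $B=\beta_\gamma$, implies $T^*<\infty$. They deduce that a global solution vanishing at one point is identically zero.

They prove $\beta_\gamma<\infty$ for $\gamma\notin(-1.036\ldots,\,0.269\ldots)$. Numerically, they find that the full range of their theorem is $\gamma\notin(-0.817\ldots,\,0.262\ldots)$. This leaves out one of the materials they tabulate, $\gamma=-0.539$. They suggest that the restriction on $\gamma\neq0$ might be purely technical. For the integrable case $\gamma=1$, McKean [M] characterizes breakdown through the sign of $u_0-u_0''$.

**The line.** Constantin and Strauss [CS] showed that all nonzero solutions blow up when $\gamma=3$. Brandolese [B] proved a criterion of the form $(L_B)$ for $1\le\gamma\le4$, with $B>0$ unless $\gamma=3$, and raised the question of $\gamma>4$. The later generalizations [BC2, Y] give the same range when applied to (1). Nonzero global solutions exist for $\gamma<1$ (smooth solitary waves [DH, CS]) and for $\gamma=1$ (smooth decaying data with $u_0-u_0''\ge0$ [CE1]).

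I know of no later enlargement of these ranges.

### New results

**Theorem 1 (larger range).** Consider (1) on $\mathbb S$ with $\gamma\le-\frac18$ or $\gamma\ge\frac16$. There is an absolute constant $C$ such that the following hold.

(a) If $u_0\not\equiv0$ vanishes somewhere, then $T^*\le C/(|\gamma|\,\|u_0\|_{H^1})$. In particular, a global solution vanishing at one point $(t_0,x_0)$ is identically zero.

(b) Condition $(L_B)$ with $B=1000$ implies $T^*\le C/|\gamma u_0'(x_0)|$. If $\gamma\le-\frac12$, which includes $\gamma=-0.539$, one may take $B=4$.

**Theorem 2 (smaller constant).** On $\mathbb S$, whenever $0<\beta_\gamma<\coth\frac12$, there is $B<\beta_\gamma$ such that $(L_B)$ implies $T^*<\infty$.

**Theorem 3 (a restriction on $\gamma$ is necessary).** Let $\gamma_*=0.0755\ldots$ be the root in $(0,1)$ of $4\sqrt\gamma\,\operatorname{arsinh}\big((1-\gamma)^{-1/2}\big)=1$. Suppose $-1/\pi^2<\gamma<\gamma_*$ and $\gamma\neq0$. Then every pair of real numbers equals $(u_0(0),u_0'(0))$ for some smooth global solution on $\mathbb S$. So Theorem 1(a) fails, and no condition $(L_B)$ implies blowup.

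**Theorem 4 (the line).** If $\gamma>1$, every nonzero solution on $\mathbb R$ blows up in finite time. Hence (1) has a nonzero global solution on $\mathbb R$ if and only if $\gamma\le1$.

The range in Theorem 4 is sharp. On the circle I do not determine the exact thresholds: the set $(-\frac18,-\frac1{\pi^2}]\cup[\gamma_*,\frac16)$ remains open. Its length is less than $0.12$, compared with about $1.08$ for the numerical gap in [BC]. The constants $B$ in Theorem 1 are not optimized, and the gain in Theorem 2 is not quantified.

The functional $\int u_x^3$ used below goes back to Constantin and Escher [CE2]. The change of variable in Section 3 is borrowed from Bressan and Constantin [BrC]. The functional in Section 7 is of interaction Morawetz type, in the spirit of Tao's comparison of mass and energy transport for generalized KdV [T]. Traveling waves of (1) are classified in [L]; Theorem 3 requires controlling their period and sign together.

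## 2. Preliminaries

From now on we replace $u$ by $\gamma u$ and write $w=u_x$. Equation (1) becomes
$$u_t+uu_x=-P_x,\qquad 2P=\Lambda(\alpha u^2+w^2),\tag{2}$$
and $(L_B)$ becomes $u_0'(x_0)<-B|u_0(x_0)|$. Equation (2) is invariant under $u\mapsto\lambda u(\lambda t,x)$ for $\lambda>0$ and under $u\mapsto-u(t,-x)$. It conserves $E=\int(u^2+w^2)$, and on $\mathbb S$ it also conserves $\int u$.

Let $q(t,\xi)$ be the flow of $u$, and let $D$ denote differentiation along it. Since $P_{xx}=P-\frac12(\alpha u^2+w^2)$ is continuous, we may differentiate
$$u(t,q)=u_0(\xi)-\int_0^tP_x(t',q)\,dt'$$
in $\xi$. Together with $q_{\xi t}=wq_\xi$, this shows that $w(t,q)$ is $C^1$ in $t$ and
$$Du=-P_x,\qquad Dw=-\tfrac12w^2+\tfrac12(\alpha u^2-2P).\tag{3}$$
The integral identities below follow from (3) and $\frac{d}{dt}\int G\,dx=\int(DG+wG)\,dx$. They therefore hold for every $s>3/2$.

Since $|p'|\le\frac12$, we have $|\Lambda u^2-u^2|=|p'*(2uw)|\le E/2$. Thus
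$$\alpha u^2-2P\le K^2\tag{4}$$
with $K^2=|\alpha|E/2$. For any constant $K\ge0$ satisfying (4), we have $Dw\le-\frac12(w^2-K^2)$. Consequently a global solution satisfies $w\ge-K$, and
$$u_0'(x_0)<0,\quad K^2\le\tfrac34u_0'(x_0)^2\quad\Longrightarrow\quad T^*\le 8/|u_0'(x_0)|.\tag{5}$$

Finally, $Y=-\int w^3$ satisfies
$$2Y'=Q_\alpha(u):=\int w^4-3\int w^2(\alpha u^2-2P).\tag{6}$$

## 3. A quartic inequality on the circle

For $u\in C^1(\mathbb S)$ put $\mu=\int u$, $v=u-\mu$ and $W=\int w^2$. Written out,
$$Q_\alpha(u)=\int w^4+3\int w^2\Lambda w^2-3\alpha\int w^2(1-\Lambda)u^2 .$$

**Lemma 5.** We have $Q_\alpha(u)\ge W^2/20$ in each of the following cases:

(i) $-25\le\alpha\le17$ and $|\mu|\le0.295\sqrt W$;

(ii) $-7\le\alpha\le0$ and $|\mu|\le0.84\sqrt W$.

*Proof.* By homogeneity assume $W=1$. The quantity $Q_\alpha$ is affine in $\alpha$, so it suffices to treat the endpoints.

Let $U=\int u^2$ and $Z=\int u^2w^2$. Let $f_n$ and $g_n$ be the Fourier coefficients of $f=u^2-U$ and $g=w^2-1$. The symbol of $\Lambda$ is $\lambda_n=(1+4\pi^2n^2)^{-1}$, and $0.0247<\lambda_1<0.02471$. With sums over $n\ne0$,
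$$Q_\alpha=4+\sum\Big[(1+3\lambda_n)|g_n|^2-3\alpha(1-\lambda_n)\operatorname{Re}(g_n\bar f_n)\Big].\tag{7}$$
In particular $Q_0\ge4$. Since $f'=2uw$, there are two expressions for $Z$:
$$Z=U+\sum\operatorname{Re}(g_n\bar f_n)=\sum\pi^2n^2|f_n|^2.\tag{8}$$

**The endpoints $\alpha=-25$ and $\alpha=-7$.** By (7) and (8), for any $\tau>0$,
$$Q_\alpha=4-\tau U+\sum\Big[(1+3\lambda_n)|g_n|^2+\big(3|\alpha|(1-\lambda_n)-\tau\big)\operatorname{Re}(g_n\bar f_n)+\tau\pi^2n^2|f_n|^2\Big].$$
The $n$th bracket is nonnegative if
$$\big(3|\alpha|(1-\lambda_n)-\tau\big)^2\le4(1+3\lambda_n)\tau\pi^2n^2.$$

For $\alpha=-25$ take $\tau=35$. When $|n|=1$, the left side is below $1456$ and the right side exceeds $1483$. When $|n|\ge2$, the left side is at most $1600$ and the right side exceeds $5000$.

For $\alpha=-7$ take $\tau=5.4$. The corresponding bounds are $227.5$ and $228.9$ when $|n|=1$, and $244$ and $850$ when $|n|\ge2$.

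Hence $Q_\alpha\ge4-\tau U$. Wirtinger's inequality gives $U\le\mu^2+0.0254$. Both $35(0.295^2+0.0254)$ and $5.4(0.84^2+0.0254)$ are below $3.95$, as required.

**The endpoint $\alpha=17$.** Completing the square and using (8),
$$\sum\lambda_n\big(3|g_n|^2+51\operatorname{Re}(g_n\bar f_n)\big)\ge-\frac{51^2\lambda_1}{12\pi^2}Z\ge-0.55Z.$$
Therefore
$$Q_{17}\ge4+\|g\|_2^2-51(Z-U)-0.55Z.\tag{9}$$

Reparametrize the circle by $dr=\frac12(1+w^2)\,dx$. Its length is still $1$. The function $z=(w^2-1)/(w^2+1)$ satisfies
$$\Big(\frac{dv}{dr}\Big)^2+z^2=1,\qquad z\,dr=\tfrac12g\,dx,\qquad\int z\,dr=0.$$
Put
$$\sigma=\int v^2dx,\qquad m=\int vw^2dx=\int vg\,dx,\qquad\theta=\int z^2dr\in[0,1].$$
The mean of $v$ with respect to $dr$ is $m/2$, and its variance is
$$S=\int\Big(v-\frac m2\Big)^2dr=\frac12\Big(\sigma+\int v^2w^2dx\Big)-\frac{m^2}4 .$$
Apply Wirtinger's inequality in the variable $r$, and Cauchy–Schwarz to $m=2\int(v-\frac m2)z\,dr$. This gives
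$$S\le\frac{1-\theta}{4\pi^2},\qquad|m|\le2\sqrt{S\theta}\le\frac{\sqrt{\theta(1-\theta)}}\pi.\tag{10}$$

Let $L=2\mu m+2S+m^2/2$. Then $Z=\mu^2+L-\sigma$ and $Z-U=L-2\sigma$. So (9) gives
$$Q_{17}\ge4-0.55\mu^2+\|g\|_2^2+102\sigma-51.55L.$$
Now $\|g\|_2^2+102\sigma\ge2\sqrt{102}\,|m|\ge20.19|m|$. Using $|\mu|\le0.295$ and then (10),
$$\begin{aligned}Q_{17}&\ge3.95-10.23|m|-51.55\,(2S+m^2/2)\\&\ge3.95-3.26\sqrt{\theta(1-\theta)}-2.62(1-\theta^2).\end{aligned}$$
Finally, $\sqrt{\theta(1-\theta)}\le\frac12\big(\frac85\theta+\frac58(1-\theta)\big)=0.3125+0.4875\theta$. Hence
$$Q_{17}\ge0.31-1.59\theta+2.62\theta^2>0.06.\qquad\blacksquare$$

## 4. Proof of Theorem 1

The hypothesis on $\gamma$ gives $-25\le\alpha\le17$, and $\gamma\le-\frac12$ gives $-7\le\alpha<0$. Assume $u_0\not\equiv0$.

Both $\mu$ and $H=\int(v^2+w^2)=E-\mu^2$ are conserved. Since $\sum_{n\ne0}\lambda_n=\frac12\coth\frac12-1<0.2864^2$, we have
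$$\|v\|_\infty\le\sum|v_n|\le0.2864\sqrt H,\qquad W\ge(1-\lambda_1)H.\tag{11}$$
Set $(\kappa,B)=(0.829,\,4)$ if $\gamma\le-\frac12$, and $(\kappa,B)=(0.291,\,1000)$ otherwise.

**Case 1: $|\mu|\le\kappa\sqrt H$.** By (11), Lemma 5 applies at every time, and $W\ge E/2$. So $Q_\alpha\ge E^2/80$. By (4) and (6), also $Q_\alpha\ge\int w^4-38E^2$. A convex combination of these bounds and Hölder's inequality give
$$Y'\ge c\,(E^2+|Y|^{4/3})$$
with an absolute constant $c>0$. Therefore
$$T^*\le\int_{\mathbb R}\frac{dY}{c\,(E^2+|Y|^{4/3})}=\frac C{\sqrt E}.\tag{12}$$

If $u_0$ has a zero, (11) puts us in this case. This proves the first assertion of (a). The second follows by starting at time $t_0$ and using conservation of $E$.

For (b), use (12) when $u_0'(x_0)^2\le17E$. Otherwise use (5) with $K^2=25E/2$.

**Case 2: $|\mu|>\kappa\sqrt H$.** We check that $(L_B)$ implies the hypothesis of (5).

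Suppose $\kappa=0.291$. Then (11) gives $|u_0|\ge0.015|\mu|$, so $u_0'(x_0)^2>225\mu^2$. Also $E<12.81\mu^2$, so (4) holds with $K^2=161\mu^2<\frac34\cdot225\mu^2$.

Suppose $\kappa=0.829$. Then $\sqrt H<1.21|\mu|$ and $|u_0|\ge0.65|\mu|$, so $u_0'(x_0)^2>6.76\mu^2$. Here $-7\le\alpha<0$ and
$$\alpha u^2-2P=|\alpha|\big(2\mu(\Lambda v-v)+\Lambda v^2-v^2\big)-\Lambda w^2 .$$
Since $0.95<p<1.09$, Wirtinger's inequality gives $7\Lambda v^2\le0.2W\le\Lambda w^2$. Moreover $|\Lambda v-v|\le\sum|v_n|$. Hence
$$\alpha u^2-2P\le14\cdot0.2864\cdot1.21\,\mu^2<4.9\mu^2 .$$
So (4) holds with $K^2=4.9\mu^2<\frac34\cdot6.76\mu^2$. $\blacksquare$

## 5. Proof of Theorem 2

The idea is that if $\beta_\gamma$ were optimal, the minimizer of $I$ would be a traveling wave.

Write $\beta=\beta_\gamma$ and $I=I(\alpha,\beta)$. As an infimum of affine functions, $I(\alpha,\cdot)$ is upper semicontinuous, so $\beta^2+I\ge\alpha$. Also $\alpha\ne0$, since $\beta>0$.

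Let $\omega=p-\beta p'$ on $(0,1)$. It is bounded below by a positive constant and satisfies $\omega''=\omega$. We use the following facts from [BC, Propositions 3.3 and 3.4]:

- $I(\alpha,-\beta)=I(\alpha,\beta)$.
- Since $I>-\infty$ and $\beta<\coth\frac12$, the form $\int_0^1\omega(\alpha v^2+v'^2)$ is coercive on $H_0^1(0,1)$.

Let $\bar u$ minimize this form with boundary values $1$. It solves $(\omega\bar u')'=\alpha\omega\bar u$, so it is analytic on $[0,1]$ and nonconstant. Expanding the form about $u(x)\bar u$ gives, for some $c_0>0$,
$$\Delta(x):=2(P+\beta P_x)(x)-Iu(x)^2\ge c_0\,\|u(x+\cdot)-u(x)\bar u\|_{H^1(0,1)}^2.\tag{13}$$

Suppose the theorem is false. Then there are global solutions $u_n$ with
$$\partial_xu_n(0,0)<-(\beta-\tfrac1n)|u_n(0,0)|.$$
By the theorem of [BC], $\partial_xu_n\ge-\beta|u_n|$ everywhere. A nonzero periodic function with this property has no zeros. By the symmetries of (2) we may assume $u_n>0$ and $\int u_n=1$. Then $e^{-\beta}\le u_n\le e^\beta$.

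Let $q_n(t)$ be the characteristic starting at $0$, and put $h_n=(\partial_xu_n+\beta u_n)(t,q_n)$. Then $h_n\ge0$ and $h_n(0)\to0$. By (3) and $\alpha-I\le\beta^2$,
$$h_n'\le-\tfrac12h_n(h_n-2\beta u_n)-\tfrac12\Delta_n\le\beta e^\beta h_n-\tfrac12\Delta_n ,$$
where $u_n$ and $\Delta_n$ are evaluated at $(t,q_n)$. Hence $\int_0^1\Delta_n\,dt\to0$. By (13),
$$u_n(t,q_n+\cdot)-q_n'(t)\,\bar u\to0\quad\text{in }L^2(0,1;H^1).$$
Taking spatial means shows that $\int\bar u>0$ and that $q_n'\to c:=1/\int\bar u$ in $L^2(0,1)$. Extend $\bar u$ periodically. Then $u_n\to c\,\bar u(x-ct)$ in $L^2(0,1;H^1(\mathbb S))$, and the limit solves (2) in distributions.

Put $y=c-c\bar u$ and $k=1/\gamma=(1+\alpha)/3$. For this traveling wave, (2) says that $P+y^2/2$ is constant. Applying $1-\partial_x^2$ on $(0,1)$ gives
$$2yy''+y'^2=3ky^2-2\alpha cy+\text{const}.\tag{14}$$
Multiply by $y'$ and integrate, using $y(0)=0$. This gives $y'^2=ky^2-\alpha cy+\text{const}$, and so $y''=ky-\alpha c/2$.

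By Rolle's theorem $\bar u$ has a critical point $x_*\in(0,1)$. With $z=x-x_*$, it follows that $\bar u=A_0+A_1\cosh(\sqrt k\,z)$ with $A_1\ne0$; here $\sqrt k$ may be imaginary. The equation $(\omega'/\omega)\bar u'=\alpha\bar u-\bar u''$ now gives, near $z=0$,
$$\frac{\omega'}\omega=\frac{\alpha-k}{\sqrt k}\tanh\frac{\sqrt k\,z}2 .$$
Thus $\omega'(x_*)=0$, and $\omega''=\omega$ forces $\omega'/\omega=\tanh z$. Comparing the coefficients of $z$ and $z^3$ gives $\alpha-k=2$ and $k=4$. This contradicts $\alpha=3k-1$. $\blacksquare$

## 6. Proof of Theorem 3

Let $0<\varepsilon<1$. Take $b>1$ if $\gamma>0$, and $b<\varepsilon$ if $\gamma<0$. Put
$$F(y)=\gamma^{-1}(y-\varepsilon)(y-1)(y-b),\qquad c=\frac{1+\varepsilon+b}{3-\gamma}.$$
The function $F(y)/y$ is positive on $(\varepsilon,1)$ and has simple zeros at both ends. So $yy'^2=F(y)$ has a smooth periodic solution with range $[\varepsilon,1]$.

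Differentiating gives $2yy''+y'^2=F'(y)$, which is (14). Equivalently, $\varphi=c-y$ satisfies
$$(1-\partial_x^2)(-y^2/2)=\tfrac12(\alpha\varphi^2+\varphi'^2)+\text{const}.$$
Hence, if the period is $1$, then $\varphi(x-ct)$ is a smooth global solution of (2) on $\mathbb S$.

The period is
$$\ell(\varepsilon,b)=4\sqrt{|\gamma|}\int_0^{\pi/2}\sqrt{\frac{y}{|b-y|}}\,d\vartheta,\qquad y=\varepsilon+(1-\varepsilon)\sin^2\vartheta .$$
It is continuous, also up to $\varepsilon=0$ when $b\notin[0,1]$. For fixed $\varepsilon>0$ it tends to $\infty$ as $b\downarrow1$ or $b\uparrow\varepsilon$. We now arrange that $\ell=1$ and $\varepsilon<c<1$.

*The case $0<\gamma<\gamma_*$.* Here
$$\ell(0,2-\gamma)=4\sqrt\gamma\operatorname{arsinh}\big((1-\gamma)^{-1/2}\big)<1.$$
Choose $b_0\in(1,2-\gamma)$ with $\ell(0,b_0)<1$. Then choose $0<\varepsilon<\min(\frac23,\,2-\gamma-b_0)$ with $\ell(\varepsilon,b_0)<1$. Some $b\in(1,b_0)$ has $\ell(\varepsilon,b)=1$, and for it $\frac23<c<1$.

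*The case $-1/\pi^2<\gamma<0$.* Here
$$\ell(0,-1)=\pi\sqrt{|\gamma|}<1.$$
Choose $b_0\in(-1,0)$ with $\ell(0,b_0)<1$. Then choose $0<\varepsilon<(1+b_0)/(3-\gamma)$ with $\ell(\varepsilon,b_0)<1$. Some $b\in(b_0,\varepsilon)$ has $\ell(\varepsilon,b)=1$, and for it $\varepsilon<c<1$.

In both cases $\varphi$ changes sign, so the simple closed curve $(\varphi,\varphi')$ surrounds the origin and meets every ray from it. Translation and scaling then give every nonzero pair $(u_0(0),u_0'(0))$. The zero solution gives $(0,0)$. $\blacksquare$

## 7. Proof of Theorem 4

Now $x\in\mathbb R$, and $\gamma>1$ means $-1<\alpha<2$. Suppose $u$ is global and $E>0$. Constants $c,C>0$ may depend on $u$ and $\alpha$, but not on $t$, $T$ or $R$. Put
$$N(t)=\int(u^4+w^4)\,dx,\qquad A(T)=\int_0^TN\,dt.$$
We prove that $A(T)=o(T^{1/3})$, and then that $A(T)\ge cT^{1/3}$ for large $T$.

Define
$$h=\tfrac12u^2+P,\qquad\rho=u^2+w^2,\qquad j=uw^2+\tfrac{2-\alpha}3u^3+2uP.$$
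Then $u_t+h_x=0$. By (3), $D\rho+w\rho=\partial_x\big(\frac{1+\alpha}3u^3-2uP\big)$. Hence
$$\frac d{dt}\int\phi\rho=\int(\phi_t\rho+\phi_xj)\tag{15}$$
for every $C^1$ function $\phi$ that is bounded, together with its first derivatives, on finite time intervals.

Since $\|P\|_2\le CN^{1/2}$, Hölder's inequality gives
$$\|j\|_1\le CN^{1/2},\qquad\|j\|_{4/3}\le CN^{3/4}.\tag{16}$$
The key quantity is
$$J=\int(uj-h\rho)=\int\Big[\tfrac12u^2w^2+\tfrac{1-2\alpha}6u^4+P(u^2-w^2)\Big].$$

### Step 1. The bound $\int_0^TJ\,dt\ge cA(T)-C$

*The case $-1<\alpha<0$.* By (6),
$$J+\tfrac13Y'=\int\Big[\tfrac16w^4+\tfrac{1-\alpha}2u^2w^2+\tfrac{1-2\alpha}6u^4+Pu^2\Big].$$
We have $\int Pu^2\ge\frac\alpha2\int u^2\Lambda u^2\ge\frac\alpha2\int u^4$. So the right side is at least $\frac{1+\alpha}6N$. Since $u$ is global, $w\ge-K$, and therefore $Y\le KE$. Integrating in time gives the claim.

*The case $0\le\alpha<2$.* Write $\alpha=\nu^2+\nu$ with $0\le\nu<1$. We first show that
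$$G:=w^2-\nu^2u^2\le4/t^2,\tag{17}$$
by running the argument of [B, BC] in both time directions.

Apply the identity
$$e^{-z}(\alpha f^2+f'^2)=e^{-z}(f'+\nu f)^2-\nu(e^{-z}f^2)'$$
to $f(z)=u(x\pm z)$ and integrate over $z>0$. This gives $2(P\pm P_x)\ge\nu u^2$. Hence $2(P+\vartheta P_x)\ge\nu u^2$ for $|\vartheta|\le1$, and (3) yields
$$D(w\pm\nu u)\le-G/2 .$$
Where $G>0$, both factors $w\pm\nu u$ have the sign of $w$, and $|w|\ge\sqrt G$. There are two possibilities.

- If $G>0$ and $w<0$ at some point, then $DG\ge G^{3/2}$. These signs persist forward along the characteristic, and $G$ blows up. This is impossible.
- If $G>0$ and $w>0$ at time $t$, then $DG\le-G^{3/2}$. These signs persist backward to time $0$. Integrating $D(G^{-1/2})\ge\frac12$ gives (17).

Now put $\Pi=2P-\nu u^2$. It is nonnegative and $\int\Pi\le2E$. Also
$$2J=\int\Big[\Pi(u^2-w^2)+(1-\nu)u^2w^2+\tfrac{(1-\nu)(1+2\nu)}3u^4\Big].$$
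By (17), $u^2-w^2\ge-4/t^2$, and so $\int u^2w^2\ge\int w^4-4E/t^2$. Thus
$$2J\ge\tfrac{1-\nu}3N-C/t^2 .$$
Since $J$ and $N$ are bounded on $[0,1]$, the claim follows.

### Step 2. The function $\Psi(t,x)=\int_0^th(t',x)\,dt'$ is bounded below

If $\alpha\ge0$, then $h\ge0$ and there is nothing to prove. If $\alpha=-a\in(-1,0)$, let
$$\mathcal M=(1-a)\sum_{n\ge0}a^n\Lambda^n.$$
This is convolution with a probability measure. Its first absolute moment is finite, because that of the kernel of $\Lambda^n$ is at most $n$.

Since $2h=(1-a\Lambda)u^2+\Lambda w^2$, we get
$$2\mathcal Mh=(1-a)u^2+\mathcal M\Lambda w^2\ge0,$$
and so $\mathcal M\Psi\ge0$. Moreover $\Psi_x=u_0-u$ is uniformly bounded, so $|\Psi-\mathcal M\Psi|\le C$. Hence $\Psi\ge-C$.

### Step 3. The upper bound on $A(T)$

For $R>0$ define
$$u_R(x)=\frac1R\int_{x-R}^xu_0(y)\,dy,\qquad\zeta(x)=\int_{x-R}^x\Big(1-\frac{x-y}R\Big)u_0(y)\,dy.$$
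Then $\zeta'=u_0-u_R$. Let
$$\eta(R)=R^{-1/2}\sup_x\int_{x-R}^x|u_0|.$$
Approximating $u_0$ in $L^2$ by compactly supported functions shows that $\eta(R)\to0$ as $R\to\infty$. We have
$$\|\zeta\|_\infty\le\eta\sqrt R,\qquad\|u_R\|_4^4\le\|u_R\|_\infty^2\|u_0\|_2^2\le E\eta^2/R.$$

Use (15) with $\phi=\zeta-\Psi$, for which $\phi_t=-h$ and $\phi_x=u-u_R$:
$$\frac d{dt}\int\phi\rho=J-\int u_Rj.$$
Integrate over $[0,T]$. Steps 1 and 2 and (16) give
$$cA(T)\le C+2E\|\zeta\|_\infty+C\|u_R\|_4\int_0^TN^{3/4}\,dt.$$
By Young's inequality,
$$A(T)\le C\big(1+\eta(R)\sqrt R+\eta(R)^2\,T/R\big).$$
Taking $R=T^{2/3}$ yields
$$A(T)=o(T^{1/3}).\tag{18}$$

### Step 4. The lower bound on $A(T)$

Keep $R=T^{2/3}$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By (15), (16) and (18), uniformly for $0\le t\le T$,
$$\Big|\int\chi(x/R)\big(\rho(t,x)-\rho(0,x)\big)dx\Big|\le\frac CR\sqrt{TA(T)}\longrightarrow0\qquad(T\to\infty).$$
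So for large $T$ we have $\int_{|x|\le2R}\rho(t)\ge E/2$ for all $t\le T$. By Cauchy–Schwarz,
$$N(t)\ge\frac12\int\rho^2\ge\frac{E^2}{32R}.$$
Hence $A(T)\ge E^2T^{1/3}/32$, which contradicts (18).

This proves blowup for $\gamma>1$. The converse is given by the global solutions for $\gamma\le1$ recalled in Section 1. $\blacksquare$

## References

[B] L. Brandolese, *Local-in-space criteria for blowup in shallow water and dispersive rod equations*, Comm. Math. Phys. 330 (2014); arXiv:1210.7782.

[BC] L. Brandolese, M. F. Cortez, *On permanent and breaking waves in hyperelastic rods and rings*, J. Funct. Anal. 266 (2014); arXiv:1311.5170.

[BC2] L. Brandolese, M. F. Cortez, *Blowup issues for a class of nonlinear dispersive wave equations*, J. Differential Equations 256 (2014); arXiv:1403.1798.

[BrC] A. Bressan, A. Constantin, *Global conservative solutions of the Camassa–Holm equation*, Arch. Ration. Mech. Anal. 183 (2007).

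[CE1] A. Constantin, J. Escher, *Global existence and blow-up for a shallow water equation*, Ann. Scuola Norm. Sup. Pisa 26 (1998).

[CE2] A. Constantin, J. Escher, *Well-posedness, global existence, and blowup phenomena for a periodic quasi-linear hyperbolic equation*, Comm. Pure Appl. Math. 51 (1998).

[CS] A. Constantin, W. A. Strauss, *Stability of a class of solitary waves in compressible elastic rods*, Phys. Lett. A 270 (2000).

[DH] H.-H. Dai, Y. Huo, *Solitary shock waves and other travelling waves in a general compressible hyperelastic rod*, Proc. R. Soc. Lond. A 456 (2000).

[L] J. Lenells, *Traveling waves in compressible elastic rods*, Discrete Contin. Dyn. Syst. Ser. B 6 (2006).

[M] H. P. McKean, *Breakdown of a shallow water equation*, Asian J. Math. 2 (1998).

[T] T. Tao, *Two remarks on the generalised Korteweg–de Vries equation*, Discrete Contin. Dyn. Syst. 18 (2007).

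[Y] S. Yang, *Blow-up analysis for the generalized hyperelastic rod equation*, arXiv:2509.15960.
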